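\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\pt}{\partial_t}
\newcommand{\ep}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\jr}{\langle r\rangle}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[The Glassey conjecture in exterior domains]
{A short proof of the Glassey conjecture in exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of C.~Wang's theorem that the
three-dimensional Glassey conjecture holds on asymptotically Euclidean
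exterior domains under a local energy assumption, with almost global existence
at the critical power. The linear estimate comes from an explicit multiplier,
whose only error is the time derivative of the solution on a ball, and from a
duality argument that removes this error. Wang's radial theorem outside a ball
follows in a few more lines.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{W}, Wang established small data existence, with the critical exponent
predicted by Glassey, for wave equations with power nonlinearities in the
derivatives on a large class of exterior domains. Our aim is to prove the same
results, under the same hypotheses, by a more direct argument that uses only
textbook facts.

The setting is as follows. Let $n\ge3$ and $M=\R^n\setminus\cK$, where the
obstacle $\cK\subset\{|x|\le1\}$ is compact, smooth and possibly empty. Put
$r=|x|$, $B_R=M\cap\{r<R\}$, $A_0=B_2$, and $A_l=\{2^l\le r<2^{l+1}\}$ for
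$l\ge1$. The metric $g=g_0+g_1+g_2$ is smooth and uniformly elliptic. Here
$g_0$ is Euclidean, $g_1$ is radial (invariant under rotations), and
\begin{equation}\tag{H1}\label{H1}
\sum_{l\ge0}2^{l|\alpha|}\Big(\|\nabla^\alpha g_1\|_{L^\infty(A_l)}
+2^l\|\nabla^\alpha g_2\|_{L^\infty(A_l)}\Big)<\infty
\quad\text{for every }\alpha .
\end{equation}
The second hypothesis concerns the linear problem
\begin{equation}\label{wave}
\Box_gu:=(\pt^2-\Delta_g)u=F,\qquad u|_{\pa M}=0,\qquad
(u,u_t)|_{t=0}=(\phi,\psi).
\end{equation}
With $\pa=(\pt,\nabla)$, it asks that for each $R>1$
\begin{equation}\tag{H2}\label{H2}
\|(\pa u,u)\|_{L^2(\R_+\times B_R)}\le
C_R\big(\|\phi\|_{H^1}+\|\psi\|_{L^2}+\|F\|_{L^2_{t,x}}\big)
\end{equation}
whenever $\phi$, $\psi$ and $F$ vanish for $r>R$. Examples include nontrapping
obstacles with the flat metric and star-shaped obstacles with a small
perturbation of it. See \cite[Section 1]{W} for references and further
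examples.

The nonlinear problem is
\begin{equation}\label{nlw}
\Box_gu=\cN(u),\qquad u|_{\pa M}=0,\qquad (u,u_t)|_{t=0}=(\phi,\psi),
\end{equation}
where $\cN(u)$ has size $|\pa u|^p$. Glassey conjectured that on Minkowski
space the threshold for global existence of small solutions is
$p_c=1+2/(n-1)$. Existence for $p>p_c$ is due to Hidano--Tsutaya \cite{HT} and
Tzvetkov \cite{Tz} when $n=2,3$. For radial data see Sideris \cite{Si} and
Hidano--Wang--Yokoyama \cite{HWY}, and for blow-up when $p\le p_c$ see Zhou
\cite{Zh}. Almost global existence for quadratic equations in three dimensions
goes back to John--Klainerman \cite{JK} and, outside nontrapping obstacles, to
Keel--Smith--Sogge \cite{KSS}. Wang treated asymptotically flat manifolds
without boundary in \cite{W0}, and then obtained the following theorem, in
which $\Omega=(x_i\pa_j-x_j\pa_i)_{i<j}$ and $H^k_D=H^k(M)\cap H^1_0(M)$.

\begin{thm}[{\cite[Theorem 1.1]{W}}]\label{thm-3}
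Let $n=3$ and $p\ge2$, assume \eqref{H1} and \eqref{H2}, and let
\[
\cN(u)=\sum_{j=0}^3a_j(u)|\pa_ju|^p,\qquad a_j\in C^\infty(\R),\quad\pa_0=\pt .
\]
There are $\ep_0,c>0$ with the following property. Suppose that
$\phi\in L^2(M)$, that the data are compatible to order $3$, and that
\[
\ep:=\sum_{|\alpha|\le2}\|(\nabla,\Omega)^\alpha(\nabla\phi,\psi)\|_{L^2(M)}
\le\ep_0 .
\]
Then \eqref{nlw} has a unique solution in $C(I;H^3_D)\cap C^1(I;H^2)$, where
$I=[0,\infty)$ if $p>2$ and $I=[0,\exp(c/\ep)]$ if $p=2$.
\end{thm}

Compatibility to order $2$ means that $\phi=\psi=0$ on $\pa M$. Compatibility
to order $3$ means that also $\Delta_g\phi+F_0=0$ on $\pa M$, where $F_0$ is
the value at $t=0$ of the right side of the equation. For \eqref{nlw}, $F_0$ is
determined by the data. The same argument gives the radial companion of
Theorem \ref{thm-3}.

\begin{thm}[{\cite[Theorem 1.2]{W}}]\label{thm-rad}
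Let $n\ge3$, $p>1$, $M=\{r>1\}$ and $g_2=0$, assume \eqref{H1} and \eqref{H2},
and let $\cN(u)=a|u_t|^p+b|\nabla u|^p$ with $a,b\in\R$. There are $\ep_0,c>0$
such that for radial data, compatible to order $2$, with $\phi\in L^2(M)$ and
$\ep:=\sum_{|\alpha|\le1}\|\nabla^\alpha(\nabla\phi,\psi)\|_{L^2}\le\ep_0$,
the problem \eqref{nlw} has a unique radial solution in
$C(I;H^2_D)\cap C^1(I;H^1)$, where
\[
I=\begin{cases}
[0,\infty),&p>p_c,\\
[0,\exp(c\ep^{1-p})],&p=p_c,\\
[0,c\,\ep^{2(p-1)/((n-1)(p-1)-2)}],&p<p_c .
\end{cases}
\]
\end{thm}

Most of the work lies in passing from \eqref{H2} to the two linear estimates
below, which are versions of \cite[Theorem 1.3 and Proposition 1.4]{W}. We
write $Du=(\pa u,u/\jr)$. The norms $X$ and $N$ on $[0,T]\times M$ and the
vector fields $Z$ are defined in Section \ref{sec-not}.

\begin{thm}\label{thm-LE}
Under \eqref{H1} and \eqref{H2}, finite energy solutions of \eqref{wave}
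satisfy
\[
\|Du\|_X\les\|\pa u(0)\|_{L^2}+\|F\|_N .
\]
\end{thm}

\begin{prop}\label{prop-high}
Assume \eqref{H1} and \eqref{H2}, and let $m\in\{1,2\}$. Suppose that the data
in \eqref{wave} are compatible to order $m+1$, that $\phi\in L^2$, and that
\[
\cE:=\sum_{|\alpha|\le m}\|(\nabla,\Omega)^\alpha(\nabla\phi,\psi)\|_{L^2}
+\|Z^{\le m}F\|_N<\infty .
\]
Then $u\in C^j([0,T];H^{m+1-j})$ for $0\le j\le m+1$, and
$\|Z^{\le m}\pa u\|_X\les\cE$.
\end{prop}

The proof in \cite{W} starts from the local energy theorem for small
perturbations of the flat metric \cite{MS06,MT}, which it quotes. That theorem
is applied to an auxiliary metric on $\R^n$ and joined to \eqref{H2} by a
decomposition of the solution in the manner of Smith--Sogge \cite{SS}. It is
then applied twice more, with cutoffs, for the far region and for the higher
derivatives, and a separate lemma handles $p\le p_c$. We know of no other proof
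in this generality. Shao's later extension to more general nonlinearities
\cite{Sh} takes its linear estimate from \cite{W}.

We need neither the perturbation theorem, nor an auxiliary metric, nor a
decomposition of the solution. We multiply the equation on $M$ itself by
\begin{equation}\label{mult}
\frac{s\,\pa_ru+\frac{n-1}2\,u}{s+\rho},\qquad s=\max(r-R,0).
\end{equation}
For $R=0$ this is the Morawetz-type multiplier of Rodnianski
\cite[Appendix]{St} and Metcalfe--Sogge \cite{MS06}. For large $R$ it is a
constant multiple of $u$ on $B_R$, so the shape of the obstacle and the size of
$g-g_0$ there do not matter. The only term with the wrong sign is $u_t^2$ on a
ball. Since $u_t$ is what the energy identity pairs with the forcing term, this
error can be estimated from \eqref{H2} by duality. At higher order we commute
only with fields that preserve the boundary condition, so Theorem \ref{thm-LE}
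applies as it stands and nothing has to be absorbed. Finally, one contraction
argument, run on the forcing term, gives all the lifespans together with the
continuity of the solution in time.

Several of these devices have a history. Local energy estimates with an error
involving $u_t$ appear in \cite{MTT,MST} as stationary local energy decay. The
duality step is in the spirit of Kato's smoothing theory \cite{Ka}; see also
Burq \cite{Bu}. Vector fields cut off near the obstacle are used by
Metcalfe--Sogge \cite{MS05}. The weights in $N$ encode an observation of
\cite{KSS}, and our estimate of the nonlinearity is that of \cite{KSS,W0,W},
written on a single annulus.

Section \ref{sec-sob} records the Sobolev and elliptic inequalities that we
need. The linear estimates are proved in Section \ref{sec-LE}, and Theorems
\ref{thm-3} and \ref{thm-rad} in Sections \ref{sec-3} and \ref{sec-rad}.

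\subsection{Notations}\label{sec-not}
Functions are real valued, $\jr=(1+r^2)^{1/2}$, and $d\mu=\sqrt{|g|}\,dx$ is
the Riemannian measure.

\noindent$\bullet$ We work on $[0,T]$ with $2\le T<\infty$. Constants implicit
in $\les$ never depend on $T$ or $l$. The sign $\iint$ denotes integration over
$[0,T]\times M$, or over the part of it indicated.

\noindent$\bullet$ Fix a smooth function $\chi(r)$ equal to $0$ for $r\le3/2$
and to $1$ for $r\ge2$. Set
\[
\Gamma=\chi\Omega,\qquad Y=(\nabla,\Gamma),\qquad Z=(\pa,\Gamma).
\]
Then $Z^{\le m}$ is the list of all products of at most $m$ of the fields $Z$,
and similarly for other families. Each $[\pa_i,\Gamma]$ is a combination of
$\pa_1,\dots,\pa_n$ with smooth coefficients that are constant for $r\ge2$.
Hence the order of $\pa$ and $\Gamma$ in $|Z^{\le m}\pa u|$ is immaterial up to
constants. Note that $|Zu|\les\jr|\pa u|$.

\noindent$\bullet$ With $\|f\|_l=\|f\|_{L^2([0,T]\times A_l)}$ and
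$\tau_l=\min(2^l,T)$, put
\[
\|f\|_X=\|f\|_{L^\infty_tL^2_x}+\sup_{l\ge0}2^{-l/2}\|f\|_l,\qquad
\|F\|_N=\sum_{l\ge0}\tau_l^{1/2}\|F\|_l .
\]
Then
\begin{equation}\label{XN}
\|f\|_l\le\tau_l^{1/2}\|f\|_X,\qquad
\iint|Ff|\le\|F\|_N\|f\|_X,\qquad
\|F\|_X\les\|(F,F_t)\|_N .
\end{equation}
The first two are immediate. The third follows from
$\|F\|_{L^2_{t,x}}\le\|F\|_N$ and Sobolev's inequality in $t$.

\noindent$\bullet$ $\dot H^1_D$ is the completion of $C_c^\infty(M)$ in the
norm $\|\nabla f\|_{L^2}$. It consists of the functions vanishing on $\pa M$
with $\nabla f,f/\jr\in L^2$, and Hardy's inequality
$\|f/\jr\|_{L^2}\les\|\nabla f\|_{L^2}$ holds on it.

\section{Sobolev and elliptic estimates}\label{sec-sob}

Both lemmas in this section are standard.

\begin{lem}\label{lem-sob}
If $n=3$, then
\begin{equation}\label{sob}
\|f\|_{L^\infty(A_l)}\les2^{-l}\|Y^{\le2}f\|_{L^2(A_l)},\qquad
\|f\|_{L^4(A_l)}^2\les2^{-l}\|Y^{\le1}f\|_{L^2(A_l)}^2 .
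\end{equation}
If $n\ge3$, $M=\{r>1\}$ and $f$ is radial, then
\begin{equation}\label{sobrad}
\|f\|_{L^\infty(A_l)}\les2^{-l(n-1)/2}\|\nabla^{\le1}f\|_{L^2(A_l)} .
\end{equation}
\end{lem}

\begin{proof}
For $l=0$, \eqref{sob} is Sobolev's inequality. For $l\ge1$, cut $A_l$ into
shells of width one. Polar coordinates identify each shell with
$[0,1]\times\mathbb S^2$, whose tangent spaces are spanned by $\pa_r$ and
$\Omega$, and $dx$ is comparable to $2^{2l}dr\,d\omega$. Apply
$H^2\subset L^\infty$ and $H^1\subset L^4$ on this fixed manifold, and sum over
the shells. For \eqref{sobrad}, use $H^1(0,1)\subset L^\infty$ in the same way.
\end{proof}

\begin{lem}\label{lem-ell}
Let $i\in\{0,1\}$, and let $v$ be in $H^1$ on bounded subsets of $M$ and vanish
on $\pa M$. Then
\[
\|\nabla^{i+2}v\|\les\|\nabla^{\le i}\Delta_gv\|+\|v/\jr\|
\]
in the norm of $L^2(M)$, and also in that of $X$ if $v$ depends on $t$.
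\end{lem}

\begin{proof}
Let $A_l'$ be the union of $A_l$ and its neighbours. By \eqref{H1}, the
coefficients $g(2^l\,\cdot)$ and their derivatives are bounded on $2^{-l}A_l'$
uniformly in $l$. So interior elliptic regularity after rescaling, or boundary
regularity if $l=0$, gives
\[
\|\nabla^{i+2}v\|_{L^2(A_l)}\les\|\nabla^{\le i}\Delta_gv\|_{L^2(A_l')}
+2^{-2l}\|v\|_{L^2(A_l')} .
\]
Both assertions follow.
\end{proof}

\section{Local energy estimates}\label{sec-LE}

We take for granted the basic theory of \eqref{wave}. For data in
$\dot H^1_D\times L^2$ and $F\in L^1_tL^2_x$ there is a unique finite energy
solution, with $(u,u_t)\in C([0,T];\dot H^1_D\times L^2)$. By finite speed of
propagation, uniqueness also holds among solutions that have this regularity
only on bounded subsets of $M$. Two finite energy solutions satisfy the
polarized energy identity
\begin{equation}\label{energy}
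\frac d{dt}\int_M\big(u_tv_t+\langle\nabla u,\nabla v\rangle_g\big)\,d\mu
=\int_M\big(v_t\,\Box_gu+u_t\,\Box_gv\big)\,d\mu .
\end{equation}

\subsection{A multiplier estimate}
The following lemma does not use \eqref{H2}.

\begin{lem}\label{lem-mult}
Under \eqref{H1}, there is $R_1>1$, independent of $T$, such that finite energy
solutions of \eqref{wave} satisfy
\begin{equation}\label{weakLE}
\|Du\|_X\les\|\pa u(0)\|_{L^2}+\|F\|_N+\|u_t\|_{L^2([0,T]\times B_{R_1})} .
\end{equation}
\end{lem}

\begin{proof}
For fixed $T$ both sides are continuous in
$(\phi,\psi,F)\in\dot H^1_D\times L^2\times N$. We may therefore take these to
be test functions, so that $u$ is smooth and has bounded support. Let
$\nu=(n-1)/2\ge1$, $R=2^J$ and $R_1=8\nu R$, with $J\ge1$ to be chosen. Until
it is chosen, constants do not depend on $J$. It suffices to prove
$\|Du\|_X^2\les K$, where
\[
K=\|\pa u(0)\|_{L^2}^2+\|F\|_N\|Du\|_X+\iint_{r<R_1}u_t^2 .
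\]
By \eqref{energy} with $v=u$, \eqref{XN} and Hardy's inequality,
$\|Du\|_{L^\infty_tL^2_x}^2\les K$.

For $\rho\ge R_1$ write the multiplier \eqref{mult} as $Vu+qu$, with
\[
V=f\pa_r,\qquad f=\frac s{s+\rho},\qquad q=\frac\nu{s+\rho}.
\]
Since $s+\rho\ge\jr$, we have $|Vu+qu|\les|Du|$. The coefficients are
Lipschitz, $V$ vanishes near $\pa M$, and $u$ vanishes on $\pa M$. Hence
integration by parts gives
\begin{equation}\label{identity}
\iint Q\,d\mu\,dt=\iint F\,(Vu+qu)\,d\mu\,dt
-\Big[\int_Mu_t\,(Vu+qu)\,d\mu\Big]_0^T\les K,
\end{equation}
where
\[
Q=\big(g^{ij}\pa_iV^k-\tfrac12V(g^{jk})\big)\pa_ju\,\pa_ku
+\big(\tfrac12\operatorname{div}_gV-q\big)\big(u_t^2-|\nabla u|_g^2\big)
+u\langle\nabla q,\nabla u\rangle_g .
\]

For $r<R$ we have $V=0$ and $q=\nu/\rho\le1/2$, so
\begin{equation}\label{inside}
Q=\frac\nu\rho\big(|\nabla u|_g^2-u_t^2\big)
\ge\frac\nu\rho\big(|\nabla u|_g^2+u_t^2\big)-u_t^2 .
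\end{equation}

For $r>R$, let $Q_0$ be the expression $Q$ formed with $g_0$ in place of $g$.
We have $f'=\rho/(s+\rho)^2$ and $\frac12\operatorname{div}V-q=\frac12f'-h$,
where $h=\nu R/(r(s+\rho))$. Thus
\[
Q_0=\frac{f'}2|\pa u|^2+h\big(|\nabla u|^2-u_t^2\big)
+\Big(\frac fr-f'\Big)\big(|\nabla u|^2-u_r^2\big)+q'uu_r .
\]
Here $0\le h\le1$ and $h+f/r\ge1/(s+\rho)\ge f'$. For $r\ge R_1$ we also have
$h/f'\le\nu R(1/\rho+1/r)\le1/4$. Therefore
\begin{equation}\label{outside}
Q_0\ge\frac\rho{4(s+\rho)^2}|\pa u|^2-\mathbf 1_{r<R_1}u_t^2+q'uu_r .
\end{equation}
Integrate the last term by parts. The contribution of the sphere $r=R$ is
nonnegative because $q'<0$, so
\begin{equation}\label{zeroth}
\begin{gathered}
\int_{r>R}q'uu_r\,dx\ge-\frac12\int_{r>R}u^2\Delta q\,dx,\\
-\frac12\Delta q=\nu\,\frac{\nu(s+\rho)-r}{r(s+\rho)^3}
\ge\frac{\rho-R}{r(s+\rho)^3}.
\end{gathered}
\end{equation}
To return to the metric $g$, note that $|V|\le1$ and
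$|\nabla V|+q+r|q'|\les1/r$. Hence
\begin{equation}\label{error}
\iint_{r>R}\big|\sqrt{|g|}\,Q-Q_0\big|
\les\iint_{r>R}\Big(\frac{|g-g_0|}r+|\nabla g|\Big)|Du|^2\le\delta_JL,
\end{equation}
where $L=\sup_{l\ge J}2^{-l}\|Du\|_l^2<\infty$, and $\delta_J$ is the tail of a
series that converges by \eqref{H1}.

Combining \eqref{identity}--\eqref{error}, we obtain, uniformly in
$\rho\ge R_1$,
\begin{equation}\label{rho}
\frac1\rho\iint_{r<\rho}|\pa u|^2+\frac1{\rho^3}\iint_{R<r<\rho}u^2
\les K+\delta_JL .
\end{equation}
The choices $\rho=8\nu2^l$, $l\ge J$, give $L\les K+\delta_JL$. Fix $J$ so
large that this implies $L\les K$. For the remaining annuli take $\rho=R_1$ in
\eqref{rho}. Poincar\'e's inequality, applied to $u$ extended by zero to $\cK$,
then gives $\iint_{r<R}|Du|^2\les K$.
\end{proof}

\subsection{Local energy estimates by duality}

\begin{proof}[Proof of Theorem \ref{thm-LE}]
Let $G=\mathbf 1_{r<R_1}u_t$, and let $v$ solve
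\[
\Box_gv=G,\qquad v|_{\pa M}=0,\qquad v(T)=v_t(T)=0 .
\]
Applying Lemma \ref{lem-mult} and then \eqref{H2} to $v(T-t)$, we find
\[
\|Dv\|_X\les\|G\|_N+\|v_t\|_{L^2([0,T]\times B_{R_1})}\les\|G\|_{L^2_{t,x}} .
\]
Since $u_t\,\Box_gv=G^2$, integrating \eqref{energy} over $[0,T]$ gives
\[
\|G\|_{L^2_{t,x}}^2\les\big(\|\pa u(0)\|_{L^2}+\|F\|_N\big)\|Dv\|_X .
\]
Thus $\|G\|_{L^2_{t,x}}\les\|\pa u(0)\|_{L^2}+\|F\|_N$, which removes the last
term of \eqref{weakLE}.
\end{proof}

\begin{rem}
This is the only use of \eqref{H2}. It is needed only for zero data, for the
single radius $R_1$, and with $u_t$ alone on the left.
\end{rem}

\subsection{Higher order estimates}

\begin{proof}[Proof of Proposition \ref{prop-high}]
For $j\le m$, compatibility says that the Cauchy data of $\pt^ju$, computed
from the equation, lie in $H^1_0\times L^2$. Solve \eqref{wave} with these data
and forcing term $\pt^jF$. Integration in $t$ and uniqueness show that the
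solution is $\pt^ju$, so $\pt^ju\in C_tH^1_0\cap C^1_tL^2$. The stated
regularity now follows from $\Delta_gu=u_{tt}-F$ and Lemma \ref{lem-ell}.
Moreover,
\begin{equation}\label{data}
\|Z^{\le m}\pa u(0)\|_{L^2}\les\cE .
\end{equation}
This is clear for terms containing at most one $\pt$. In the others, replace
$u_{tt}$ by $\Delta_gu+F$ and bound $Z^{\le m-1}F(0)$ by \eqref{XN}.

Call an operator $b^{ij}(x)\pa_i\pa_j+b^j(x)\pa_j$ \emph{short range} if its
coefficients obey the bounds imposed on $g_2$ in \eqref{H1}. This class is
preserved by commutation with $\Gamma$. For large $r$, the operator $\Delta_g$
differs by a short range operator from $\Delta_{g_0+g_1}$, which commutes with
$\Omega$. Hence $[\Delta_g,\Gamma]$ is short range. Consequently, if $\Gamma^k$
denotes any product of $k\le m$ of the fields $\Gamma$, then
\begin{equation}\label{comm}
|\pa^{\le m-k}\Box_g\Gamma^ku|\les|Z^{\le m}F|
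+b(x)\sum_{i<k}|\pa^{\le m-i}\pa\,\Gamma^{\le i}u|
\end{equation}
for a function $b$ with $\sum_l2^l\|b\|_{L^\infty(A_l)}<\infty$. In particular
$\|bf\|_N\les\|f\|_X$.

We show by induction on $k=0,\dots,m$ that $v=\Gamma^ku$ satisfies
$\|\pa^{\le m-k}\pa v\|_X\les\cE$. The sum in \eqref{comm} is empty for $k=0$
and is controlled by the induction hypothesis otherwise. So
\begin{equation}\label{source}
\|\pa^{\le m-k}\Box_gv\|_N\les\cE .
\end{equation}
For $j\le m-k$, the function $\pt^jv$ vanishes on $\pa M$ and has finite energy
on bounded sets. Its data lie in $\dot H^1_D\times L^2$, by \eqref{data} and
the bound $|Zw|\les\jr|\pa w|$. It is therefore a finite energy solution, and
Theorem \ref{thm-LE} gives
\begin{equation}\label{time}
\|D\pt^{\le m-k}v\|_X\les\cE .
\end{equation}
The derivatives still to be estimated are $\nabla^{i+2}\pt^jv$ with $i+j<m-k$.
Here $i\le1$, so Lemma \ref{lem-ell} gives
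\[
\|\nabla^{i+2}\pt^jv\|_X\les\|\nabla^{\le i}\pt^{j+2}v\|_X+\|D\pt^jv\|_X
+\|\nabla^{\le i}\pt^j\Box_gv\|_X .
\]
The first two terms are bounded by \eqref{time}, and the third by \eqref{XN}
and \eqref{source}.
\end{proof}

\section{The Glassey conjecture in dimension three}\label{sec-3}

We now prove Theorem \ref{thm-3}, so $n=3$ and $m=2$. With the next section in
mind, we put $\sigma=(n-1)(p-1)/2$ and
\begin{equation}\label{Lambda}
\Lambda=\sum_{l\ge0}\tau_l\,2^{-l\sigma}\les
\begin{cases}
1,&\sigma>1,\\ \ln T,&\sigma=1,\\ T^{1-\sigma},&0<\sigma<1 .
\end{cases}
\end{equation}
We shall solve \eqref{nlw} on $[0,T]$ whenever $\Lambda\ep^{p-1}$ is less than
a small constant.

Let $F_0$ be the value of the nonlinearity on the data, and set
\[
\cB=\big\{F:\ \|Z^{\le m}F\|_N\le\ep,\ F(0)=F_0\big\}.
\]
This set is complete for the distance $\|F-G\|_N$. Indeed, a sequence in $\cB$
that converges in $N$ converges weakly in $H^m((0,T)\times M)$, and both
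conditions pass to the weak limit. For $F\in\cB$, let $u_F$ solve \eqref{wave}.
The condition $F(0)=F_0$ makes this linear problem compatible, so Proposition
\ref{prop-high} gives
\begin{equation}\label{uF}
u_F\in C([0,T];H_D^{m+1})\cap C^1([0,T];H^m),\qquad
\|Z^{\le m}\pa u_F\|_X\les\ep .
\end{equation}
It suffices to find a fixed point of the map $F\mapsto\cN(u_F)$.

\begin{lem}\label{lem-non}
Let $\ep\le1$, and let $u=u_F$ and $v=u_G$ with $F,G\in\cB$. At each time,
\begin{align}
\|Z^{\le m}\cN(u)\|_{L^2(A_l)}
&\les\ep^{p-1}2^{-l\sigma}\|Z^{\le m}\pa u\|_{L^2(A_l)},\label{non1}\\
\|\cN(u)-\cN(v)\|_{L^2(A_l)}
&\les\ep^{p-1}2^{-l\sigma}\|D(u-v)\|_{L^2(A_l)}.\label{non2}
\end{align}
Also $\|Y^{\le m}F_0\|_{L^2(A_l)}\les\ep^p2^{-l\sigma}$.
\end{lem}

\begin{proof}
By \eqref{sob}, \eqref{uF} and Hardy's inequality, on $A_l$ we have
\[
|\pa u|\les\ep2^{-l},\qquad
|u|\les\|u/\jr\|_{L^2}+\|\nabla Y^{\le1}u\|_{L^2}\les\ep ,
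\]
and likewise for $v$. The mean value theorem gives
\[
|\cN(u)-\cN(v)|\les(\ep2^{-l})^{p-1}|\pa(u-v)|+(\ep2^{-l})^p|u-v|,
\]
which implies \eqref{non2}. The derivatives that fall on $a_j(u)$ are
controlled by $|Zu|\les\jr|\pa u|\les1$ and $|\pa u||Z^2u|\les|\pa Zu|$. As
$z\mapsto|z|^p$ is $C^2$ for $p\ge2$, the chain rule yields
\[
|Z^{\le2}\cN(u)|\les|\pa u|^{p-1}|Z^{\le2}\pa u|+|\pa u|^{p-2}|Z\pa u|^2 .
\]
This implies \eqref{non1}, since \eqref{sob} gives
$\|Z\pa u\|_{L^4(A_l)}^2\les\ep2^{-l}\|Z^{\le2}\pa u\|_{L^2(A_l)}$. The bound
for $F_0$ involves only the data. It is the same computation with $Y$, $\phi$
and $(\psi,\nabla\phi)$ in place of $Z$, $u$ and $\pa u$.
\end{proof}

Take $L^2$ norms in $t$ and sum with the weights $\tau_l^{1/2}$. Using
\eqref{XN}, \eqref{uF} and Theorem \ref{thm-LE}, we get
\begin{gather*}
\|Z^{\le m}(e^{-t}F_0)\|_N\les\Lambda\ep^p,\qquad
\|Z^{\le m}\cN(u_F)\|_N\les\Lambda\ep^p,\\
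\|\cN(u_F)-\cN(u_G)\|_N\les\Lambda\ep^{p-1}\|D(u_F-u_G)\|_X
\les\Lambda\ep^{p-1}\|F-G\|_N .
\end{gather*}
Suppose that $\Lambda\ep^{p-1}$ is small. Then $\cB$ contains $e^{-t}F_0$ and
so is not empty. Since $\cN(u_F)(0)=F_0$, the map $F\mapsto\cN(u_F)$ is a
contraction of $\cB$ into itself. Its fixed point gives a solution of
\eqref{nlw} on $[0,T]$, which has the required regularity by \eqref{uF}.

Any two solutions $u,v$ in the class of the theorem are bounded, together with
their first derivatives, on compact time intervals. There
$|\cN(u)-\cN(v)|\le C|\pa^{\le1}(u-v)|$, so $u=v$ by the energy identity and
Gronwall's inequality.

It remains to read off the lifespan from \eqref{Lambda}, with $\sigma=p-1$. If
$p>2$, the smallness condition does not involve $T$, and by uniqueness the
solutions on the intervals $[0,T]$ define a global solution. If $p=2$, it holds
for $T=\exp(c/\ep)$ with $c$ small. This proves Theorem \ref{thm-3}.\qed

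\section{The radial Glassey conjecture}\label{sec-rad}

To prove Theorem \ref{thm-rad}, repeat Section \ref{sec-3} with $m=1$,
admitting only radial functions to $\cB$. Each $u_F$ is radial, because $M$ and
$g$ are invariant under rotations. Since $\Omega\psi=0$ and
$|\Omega\nabla\phi|\les|\nabla\phi|$, Proposition \ref{prop-high} again gives
\eqref{uF}. Applying \eqref{sobrad} to $\pt u_F$ and $\pa_ru_F$, we find
\[
|\pa u_F|^{p-1}\les\ep^{p-1}2^{-l\sigma}\quad\text{on }A_l .
\]
The nonlinearity is a $C^1$ function of $\pa u$ with gradient
$O(|\pa u|^{p-1})$, so the three bounds of Lemma \ref{lem-non} follow at once.
The contraction argument is unchanged. So is the proof of uniqueness, as
\eqref{sobrad} shows that radial $H^1$ functions on $M$ are bounded.

We thus have a solution on $[0,T]$ whenever $\Lambda\ep^{p-1}$ is small. The
three cases of \eqref{Lambda} are $p>p_c$, $p=p_c$ and $p<p_c$. They allow,
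respectively, every $T$, $T=\exp(c\ep^{1-p})$, and
$T=c\,\ep^{(p-1)/(\sigma-1)}$. These are the lifespans in Theorem
\ref{thm-rad}.\qed

\end{document}
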